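\documentclass[11pt,journal,draftcls,onecolumn]{IEEEtran}
\usepackage{latexsym,amsfonts,amssymb,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}

\newcommand{\cX}{{\cal X}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cA}{{\cal A}}
\newcommand{\hX}{\hat{X}}
\newcommand{\hcX}{\hat{\cal X}}
\newcommand{\supp}{\mathop{\rm supp}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{~$\Box$\medskip}

\begin{document}

\title{Which channels allow denoising as well as \\ the best of any two denoisers?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ordentlich asked whether two arbitrary denoisers can always be combined into
one that asymptotically matches the better of them on every clean sequence. He
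gave a randomized solution for the binary symmetric channel. We settle the
question for every discrete memoryless channel and every loss function. The
answer is positive if and only if a single-letter quantity $G$ vanishes, where
$G$ is the largest reduction in Bayes risk offered by an auxiliary variable of
zero dispersion. Moreover, $G$ is the exact asymptotic price of competing with
a large fixed number of denoisers. For each pattern of zeros that permits full
rank, almost every channel has $G=0$. Yet there is an invertible ternary
channel on which every combination of some two denoisers has excess error rate
above $0.07$, at each block length. When $G=0$, we give a deterministic
solution that makes a nearly linear number of calls to the given denoisers and
matches their best realized loss. Finally, we show that on every full-rank
channel, including those with $G>0$, a deterministic decoder attains vanishing
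symbol error rate on the union of any two reliable codes. This answers a second
question of Ordentlich.
\end{abstract}

\section{Problem statement}
Fix finite alphabets $\cX$, $\cZ$, $\hcX$, a discrete memoryless channel (DMC)
$\Pi$ from $\cX$ to $\cZ$, and a loss function
$\Lambda:\cX\times\hcX\to[0,1]$. A {\em denoiser} of block length $n$ is any
map $\hX:\cZ^n\to\hcX^n$, and its loss is
\[
L_{\hX}(x^n,z^n)=\frac1n\sum_{i=1}^n\Lambda\big(x_i,\hX(z^n)[i]\big).
\]
A {\em randomized} denoiser is a denoiser drawn at random, independently of the
channel. We are given denoisers $\hX_1,\ldots,\hX_M$ and must design a possibly
randomized denoiser $\hX_*$, knowing $\Pi$ and $\Lambda$ but not the input
$x^n$. Let $Z^n$ be the channel output, and write $L_j$ and $L_*$ for the
losses of $\hX_j$ and $\hX_*$ at $(x^n,Z^n)$. Define
\begin{align*}
R_n(M)&=\max_{\hX_1,\ldots,\hX_M}\ \min_{\hX_*}\ \max_{x^n}\
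 \big(EL_*-\min_j EL_j\big),\\
R_n^+(M)&=\max_{\hX_1,\ldots,\hX_M}\ \min_{\hX_*}\ \max_{x^n}\
 E\big(L_*-\min_j L_j\big)^+ .
\end{align*}
The benchmark in $R_n^+$ chooses its denoiser after seeing the noise, so
$R_n(M)\le R_n^+(M)$. The problem posed by Ordentlich~\cite{Ord20} is to decide
whether $R_n(2)\to0$.

Competing with arbitrary experts is possible in prediction~\cite{Ces+97}, in
noisy prediction~\cite{WeiMer01} and in filtering~\cite{Wei+07}. For noncausal
denoising over a full-rank channel, DUDE~\cite{Wei+05} competes with sliding
window denoisers; see~\cite{VisOrd09} for lower bounds and~\cite{Ord+13} for
selection by estimated loss. The closest work is~\cite{Ord20}. It shows that
selection by estimated loss can fail for unrestricted denoisers, and repairs it
for the binary symmetric channel by adding noise. The resulting scheme is
randomized and averages over all noise patterns. Other DMCs, to which the
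method was expected to extend, were left open. One obstruction is familiar from
denoising under channel uncertainty~\cite{Gem+06,Fre+26}: two models may have
the same output distribution and call for different decisions. We find that
this is a special case of a broader obstruction, which can be present even when
$\Pi$ is invertible, and that there is no other.

Let $r(X|Y)=\min_f E\Lambda(X,f(Y))$ denote the Bayes risk. Consider Markov
chains $U-X-Z$ with $U$ finitely valued and $P_{Z|X}=\Pi$, and let
$\imath(u;z)=\log\big(P_{Z|U}(z|u)/P_Z(z)\big)$. Borrowing a term from channel
coding~\cite{PPV10}, we say that $U$ has {\em zero dispersion} if
$\imath(U;Z)$ is almost surely a function of $(U,X)$. In other words, the
channel noise has no effect on the information density. Define
\begin{equation}
G=\sup\big\{r(X|Z)-r(X|Z,U)\ :\ U\mbox{ has zero dispersion}\big\},
\label{eq:G}
\end{equation}
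where the distribution of $X$ is also free.

\begin{Theorem}
\label{thm:main}
The following hold for every DMC and every loss function.
\begin{itemize}
\item[(a)] For all $n$ and $M$, $R_n(M)\ge G-2(|\cX|/M)^{1/3}$. If $G>0$, then
for all $n$,
\[
R_n(2)\ge\frac{G}{2\log_2(128|\cX|/G^2)}.
\]
\item[(b)] For every fixed $M$, $\limsup_{n\to\infty}R_n^+(M)\le G$.
\item[(c)] If $G=0$, then for every fixed $M$ there is a deterministic $\hX_*$
with $\max_{x^n}E(L_*-\min_jL_j)^+\to0$, uniformly over the given denoisers. It
uses $n^{1+o(1)}$ calls to these denoisers and $n^{1+o(1)}$ other operations.
For any fixed positive accuracy, $O(n)$ of each suffice.
\end{itemize}
In particular, $R_n(2)\to0$ if and only if $G=0$, and
\[
\lim_{M\to\infty}\limsup_{n\to\infty}R_n(M)=G .
\]
\end{Theorem}

Sections~\ref{sec:criterion} and~\ref{sec:good} make the condition $G=0$
explicit. Part (a) is proved in Section~\ref{sec:bad}, and parts (b) and (c) in
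Section~\ref{sec:block}. The proof of (b) uses compactness, and we do not
obtain a rate of convergence in (b) or (c).

\section{Implications for error correction}
Take the given denoisers to be the decoders of two codes with vanishing maximal
error probability. A {\em super-decoder}, in the terminology of~\cite{Ord20},
has vanishing symbol error rate on every word in the union of the codes.
Ordentlich asked whether one can be built without randomization.
Theorem~\ref{thm:main} provides one whenever $G=0$ for the Hamming loss. Here,
however, one of the given denoisers is almost perfect, and this makes a weaker
hypothesis sufficient. We say that $\Pi$ has {\em full rank} if its rows are
linearly independent.

\begin{Theorem}
\label{thm:super}
Let $\Pi$ have full rank and let $\Lambda$ be the Hamming loss. For every $M$
and $\epsilon>0$ there is a constant $C$ with the following property. Any $M$
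denoisers can be combined into a deterministic denoiser that makes $O(n)$ calls
to them and satisfies, for all $x^n$,
\[
EL_*\le\epsilon+C\big(\min_jEL_j+1/n\big).
\]
\end{Theorem}

Letting $\epsilon$ decrease slowly with $n$ gives a deterministic super-decoder
for any fixed number of codes. The proof is in Section~\ref{sec:super}. The
rank hypothesis cannot simply be dropped. If the channel adds a fair bit modulo
$4$, then $\{0,2\}^n$ and $\{1,3\}^n$ are zero-error codes that induce the same
output distribution, and no super-decoder exists.

\section{Cover based criterion}
\label{sec:criterion}
Let $N(x)=\{z:\Pi(x,z)>0\}$, and let $\pi_0$ be the smallest positive entry of
$\Pi$. For nonnegative row vectors $w,p$ indexed by $\cX$, put
\[
\phi(w)=\min_{a\in\hcX}\sum_xw(x)\Lambda(x,a),\qquad
B(p)=\sum_z\phi\big(p(\cdot)\Pi(\cdot,z)\big).
\]
Both functions are concave and positively homogeneous, and $\phi$ is
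nondecreasing and $1$-Lipschitz in the $\ell_1$ norm. If $X\sim p$, then
$r(X|Z)=B(p)$.

Call a distribution $p$ {\em flat relative to} a distribution $\bar p$ if
$\supp p\subseteq\supp\bar p$ and, for each $x\in\supp p$, the ratio
$(p\Pi)(z)/(\bar p\Pi)(z)$ is constant over $z\in N(x)$. Definition~(\ref{eq:G})
then reads
\begin{equation}
G=\sup\Big\{B(\bar p)-\sum_u\alpha_uB(p_u)\Big\},
\label{eq:Gflat}
\end{equation}
where the supremum is over finite mixtures $\bar p=\sum_u\alpha_up_u$ in which
every $p_u$ is flat relative to $\bar p$. By Carath\'eodory's theorem,
$|\cX|+1$ terms suffice.

A {\em cover} consists of a distribution $q$ on $\cZ$ and finitely many
nonempty sets $A_u\subseteq\supp q$, weights $\lambda_u>0$ and nonnegative
vectors $\nu_u$ on $\cX$, such that
\begin{equation}
\sum_u\lambda_u1_{A_u}=1_{\supp q}\qquad\mbox{and}\qquad
\nu_u\Pi=q1_{A_u}\ \mbox{ for all }u.
\label{eq:cover}
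\end{equation}
Note that $\nu_u(x)>0$ forces $N(x)\subseteq A_u$. The {\em gain} of the cover
is $B(\sum_u\lambda_u\nu_u)-\sum_u\lambda_uB(\nu_u)$. For $z\in A_u$ define the
distribution
\[
w_{u,z}(x)=\nu_u(x)\Pi(x,z)/q(z).
\]
The gain is zero exactly when, for each $z\in\supp q$, a single reconstruction
attains $\phi(w_{u,z})$ for all $u$ with $z\in A_u$. We call the cover
{\em trivial} if $w_{u,z}$ does not depend on $u$. A trivial cover has zero
gain for every loss.

\begin{Lemma}
\label{lem:cover}
$G$ is the supremum of the gains of all covers.
\end{Lemma}

\pf Given a cover, set $\Pr(U=u,X=x)=\lambda_u\nu_u(x)$. Then $Z\sim q$ and
$\imath(U;Z)=-\log q(A_U)$. So $U$ has zero dispersion, and the difference
in~(\ref{eq:G}) equals the gain.

Conversely, let $U$ have zero dispersion, let $q=P_Z$, and put
$U'=(U,e^{\imath(U;Z)})$. Since $U'$ is a function of $(U,X)$, the chain
$U'-X-Z$ is Markov, and $r(X|Z,U')=r(X|Z,U)$. For each value $(u,t)$ of $U'$,
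\[
\Pr(U'=(u,t),Z=z)=tP_U(u)\,q(z)1(z\in A_{u,t}),
\]
where $A_{u,t}=\{z\in\supp q:e^{\imath(u;z)}=t\}$. Hence
$\lambda_{u,t}=tP_U(u)$ and
$\nu_{u,t}(x)=\Pr(U'=(u,t),X=x)/\lambda_{u,t}$ define a cover, whose gain is
$r(X|Z)-r(X|Z,U)$.\eop

Suppose that sets $A_u$ and weights $\lambda_u$ satisfy the first equation
in~(\ref{eq:cover}). Call $x$ {\em uncut} if $N(x)\subseteq\supp q$ and every
$A_u$ that meets $N(x)$ contains it. We will use the following observation
twice.
\begin{quote}
($*$) If $z\in N(x)\cap\supp q$ and every $A_u$ containing $z$ contains $N(x)$,
then $x$ is uncut.
\end{quote}
Indeed, the sets containing $z$ already have total weight one, so no other set
can contain a point of $N(x)$.

The next proposition shows that the Hamming loss is the hardest one.

\begin{Proposition}
\label{prop:hamming}
The following are equivalent: $G=0$ for the Hamming loss; $G=0$ for every loss;
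every cover is trivial. Each of them implies that $\Pi$ has full rank.
\end{Proposition}

\pf For the equivalence it suffices to turn a nontrivial cover into one with
positive Hamming gain. Let $\nu_0(x)$ be the minimum of $\nu_u(x)$ over those
$u$ for which $A_u$ meets $N(x)$, with $\nu_0(x)=0$ if there are none. Then
$\nu_0$ is supported on uncut inputs. The vectors
\[
\nu'_u(x)=\nu_u(x)-\nu_0(x)1(N(x)\subseteq A_u)
\]
are therefore nonnegative and satisfy $\nu'_u\Pi=q'1_{A_u}$, where
$q'=q-\nu_0\Pi\ge0$. If $q'$ were zero, all $\nu'_u$ would vanish and the
original cover would be trivial. So we obtain a new cover by normalizing $q'$
and the $\nu'_u$, intersecting the sets with $\supp q'$, and discarding empty
sets.

Suppose its Hamming gain is zero, and fix $z\in\supp q'$. Then one input $x$
maximizes $\nu'_u(x)\Pi(x,z)$ for all $u$ with $z\in A_u$. These maxima are
positive, so $z\in N(x)$, and each such $u$ has $\nu'_u(x)>0$ and
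$N(x)\subseteq A_u$. By~($*$), these are precisely the indices in the minimum
defining $\nu_0(x)$. One of them then has $\nu'_u(x)=0$, a contradiction.

Finally, if $v\Pi=0$ with $v\neq0$, then the positive and negative parts of
$v$, once normalized, have the same output distribution. They form a
nontrivial cover with $A_1=A_2$.\eop

\section{Favorable channels}
\label{sec:good}
For a large class of channels, only the familiar obstruction can occur.

\begin{Proposition}
\label{prop:column}
Suppose some output is reachable from every input. Then $G=0$ if and only if,
for each output distribution $q$, one rule $\cZ\to\hcX$ is Bayes optimal for
all input distributions $p$ with $p\Pi=q$. In particular, full rank implies
$G=0$.
\end{Proposition}

\pf In any cover, every $A_u$ contains the common output. Hence
$\sum_u\lambda_u=1$, which forces $A_u=\supp q$ for all $u$. So the covers are
just the finite mixtures of distributions $p$ with the same $p\Pi$. Such a
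mixture has zero gain exactly when its components share a Bayes rule. There are
finitely many rules, so if every finite subfamily of $\{p:p\Pi=q\}$ shares one,
then the whole family does.\eop

\begin{Example}
We have $G=0$ for every full-rank channel with positive entries, and for the
erasure channel on any alphabet. The same holds for every binary input channel
with distinct rows: either Proposition~\ref{prop:column} applies, or the output
determines the input.
\end{Example}

In general the locations of the zeros of $\Pi$ matter, but no choice of
locations is by itself an obstacle.

\begin{Proposition}
\label{prop:generic}
Fix sets $N(x)$, $x\in\cX$, that are the row supports of at least one full-rank
channel. Among the channels with these row supports, all those outside a proper
algebraic subset have $G=0$ for every loss. In particular, the exceptions have
Lebesgue measure zero.
\end{Proposition}

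\pf A nonzero maximal minor supplies an injection $\zeta:\cX\to\cZ$ with
$\zeta(x)\in N(x)$. The noiseless channel $\Pi_0(x,z)=1(z=\zeta(x))$ is a limit
of channels with the given supports.

Let $\cA$ be a family of distinct nonempty subsets of $\cZ$, with union $\cZ'$,
that admits positive weights with $\sum_A\lambda_A1_A=1_{\cZ'}$. Consider the
homogeneous linear system
\begin{equation}
\sum_{x:N(x)\subseteq A}\nu_A(x)\Pi(x,z)=q(z),\qquad z\in A\in\cA,
\label{eq:system}
\end{equation}
in the real unknowns $q(z)$, $z\in\cZ'$, and $\nu_A(x)$, $N(x)\subseteq A$. Let
$d$ be the number of inputs that are uncut with respect to $\cA$. Each real
vector $\nu$ supported on these inputs gives a solution, with $q=\nu\Pi$ and
$\nu_A(x)=\nu(x)$. These solutions form a space of dimension $d$.

Now substitute $\Pi_0$ for $\Pi$ in~(\ref{eq:system}), keeping the sets $N(x)$
unchanged. A solution is determined by $q$, since $\nu_A(x)=q(\zeta(x))$. If
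$q(z)\ne0$, then $z=\zeta(x)$ for some $x$, and every $A$ containing $z$
contains $N(x)$. By~($*$), $x$ is uncut. So at $\Pi_0$ the solution space has
dimension at most $d$. This is witnessed by a minor of the system that is
nonzero at $\Pi_0$. Wherever that minor is nonzero, (\ref{eq:system}) has only
the solutions listed above.

Multiply these minors over the finitely many families $\cA$, and multiply also
by the maximal minor of $\Pi$ with columns $\zeta(\cX)$. The product is a
polynomial that is nonzero at $\Pi_0$, so it does not vanish identically on the
channels in question. Suppose it is nonzero at $\Pi$, and take any cover. By
full rank, indices with the same set $A_u$ have the same $\nu_u$ and can be
merged. The cover is then one of the listed solutions, so
$w_{u,z}(x)=\nu(x)\Pi(x,z)/q(z)$, and it is trivial.\eop

\section{Problematic channels}
\label{sec:bad}
We now turn a cover into denoisers that cannot be combined. They are the Bayes
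denoisers of independent random codebooks. Zero dispersion means that all
codewords compatible with the output are equally likely, so the posterior is
described by a list. We choose the rate so that the list has bounded size, and
then merging two codebooks noticeably lengthens it. Poisson codebooks, used for
other purposes in~\cite{LiAna21}, make the calculation exact.

Fix a cover with gain $g$. Let $Z\sim q$. Given $Z=z$, let $U_1,U_2,\ldots$ be
independent with distribution $\lambda_u1(z\in A_u)$, and put $W_l=w_{U_l,Z}$.
Define
\[
b_m=E\phi\Big(\frac{W_1+\cdots+W_m}{m}\Big),\qquad
\beta(\tau)=Eb_{1+\kappa},
\]
where $\kappa$ is Poisson with mean $\tau>0$.

\begin{Lemma}
\label{lem:poisson}
For all $n$, $M$ and $\tau>0$, $R_n(M)\ge\beta(M\tau)-\beta(\tau)$.
\end{Lemma}

\pf For a sequence $u^n$, let $\lambda_{u^n}$, $A_{u^n}$ and $\nu_{u^n}$ be the
product weight, set and measure. A codebook $\cC$ of intensity $\tau$ contains
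each $u^n$ an independent Poisson number of times, with mean
$\tau\lambda_{u^n}$. It defines the measure
$\mu_\cC=\sum_{u^n\in\cC}\nu_{u^n}$ on $\cX^n$, whose total mass $|\mu_\cC|$
has mean $\tau$. For a measure $\mu$, let
${\cal B}(\mu)=\min_{\hX}\sum_{x^n}\mu(x^n)EL_{\hX}(x^n,Z^n)$. Minimizing
separately for each coordinate and each output gives
\[
{\cal B}(\mu_\cC)=\frac1n\sum_{i=1}^n\sum_{z^n}q(z_1)\cdots q(z_n)\,
\phi\Big(\sum_{u^n\in\cC:\,z^n\in A_{u^n}}w_{u_i,z_i}\Big).
\]
Fix $z^n\in(\supp q)^n$. By~(\ref{eq:cover}), the number of terms in the inner
sum is Poisson with mean $\tau$. Given that number, the $i$-th letters of the
corresponding codewords are independent with distribution
$\lambda_u1(z_i\in A_u)$. Therefore
\begin{equation}
E{\cal B}(\mu_\cC)=E\phi(W_1+\cdots+W_\kappa)
=\sum_{m\ge1}m\Pr(\kappa=m)b_m=\tau\beta(\tau).
\label{eq:poisson}
\end{equation}

Draw independent codebooks $\cC_1,\ldots,\cC_M$ of intensity $\tau$, and let
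$\hX_j$ attain ${\cal B}(\mu_{\cC_j})$. For each realization there is an
$\hX_*$ with $EL_*\le EL_j+R_n(M)$ for all $x^n$ and $j$. Integrating against
$\mu_{\cC_j}$ and summing over $j$ yields
\[
{\cal B}\Big(\sum_j\mu_{\cC_j}\Big)\le
\sum_j{\cal B}(\mu_{\cC_j})+R_n(M)\sum_j|\mu_{\cC_j}|.
\]
The union of the codebooks, with multiplicities, has intensity $M\tau$. Take
expectations, apply~(\ref{eq:poisson}) and divide by $M\tau$.\eop

\noindent{\bf Proof of Theorem~\ref{thm:main}(a):}
We have $b_1=\sum_u\lambda_uB(\nu_u)$ and
$b_\infty:=E\phi(E(W_1|Z))=B(\sum_u\lambda_u\nu_u)$, so $b_\infty-b_1=g$.
Concavity, the Lipschitz property of $\phi$ and the Cauchy--Schwarz inequality
give $0\le b_\infty-b_m\le\sqrt{|\cX|/m}$. Since $\Pr(\kappa>0)\le\tau$ and
$E(1+\kappa)^{-1}\le1/\tau$,
\begin{equation}
b_\infty-\sqrt{|\cX|/\tau}\le\beta(\tau)\le b_1+\tau g.
\label{eq:beta}
\end{equation}
Lemma~\ref{lem:poisson} with $\tau=(|\cX|/M)^{1/3}$ now gives
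$R_n(M)\ge g-2(|\cX|/M)^{1/3}$.

If $g>0$, let $m=\lceil\log_2(64|\cX|/g^2)\rceil$. Apply the lemma with $M=2$
and $\tau=2^l/4$ for $l=0,\ldots,m-1$, and add the results. By~(\ref{eq:beta}),
\[
mR_n(2)\ge\beta(2^m/4)-\beta(1/4)\ge g/2 .
\]
By Lemma~\ref{lem:cover}, we may let $g\to G$ in both bounds.\eop

\begin{Example}
\label{ex:cycle}
Let the alphabets be the integers modulo $3$, let $\Lambda$ be the Hamming
loss, and let $\Pi(x,x+1)=a_x$ and $\Pi(x,x)=1-a_x$, with $0<a_x<1$. The
determinant is $\prod_xa_x+\prod_x(1-a_x)$, so $\Pi$ is always invertible. We
claim that
\[
G=\left\{\begin{array}{ll}
1/2&\mbox{if }a_0a_1a_2=(1-a_0)(1-a_1)(1-a_2),\\
0&\mbox{otherwise.}\end{array}\right.
\]
In a cover, each $A_u$ is a pair $N(x)$ or the whole alphabet. If all the $A_u$
coincide, the cover is trivial by invertibility. Otherwise $\supp q$ is the
whole alphabet, and~(\ref{eq:cover}) forces the three pairs to carry the same
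positive weight. It then forces $q(x+1)/q(x)=a_x/(1-a_x)$ for each $x$, and
multiplying these ratios gives the stated equation.

Conversely, that equation provides such a $q$. The three pairs with weights
$1/2$ form a cover in which $U=X$ and the posterior of $X$ given $Z$ is uniform
on two symbols. Its gain is $1/2$, which is also the maximum of $B$. For this
cover, $b_m=E\min(S,m-S)/m$ with $S$ binomial $(m,1/2)$. Thus $\beta(1)<0.164$
and $\beta(2)>0.236$, and $R_n(2)>0.07$ for every $n$.

In particular, for the channel that adds a Bernoulli-$a$ variable modulo $3$,
Ordentlich's problem has a solution if and only if $a\ne1/2$.
\end{Example}

\section{Blockwise denoisers}
\label{sec:block}
The positive results are obtained in three steps. We first show that a bounded
amount of side information reduces the Bayes risk by at most $G+o(1)$. The
minimax theorem and a rounding argument then show that good denoisers exist.
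Finally, we apply such denoisers on short blocks to obtain an efficient one.

An {\em $M$-system} is a triple $(J,X^n,Z^n)$ in which $X^n$ has an arbitrary
distribution, $Z^n$ is the corresponding channel output, and $J$ takes at most
$M$ values. The variable $J$ may depend on the noise. Let $\Gamma_n(M)$ be the
supremum over all $M$-systems of
\[
\frac1n\sum_{i=1}^n\big(r(X_i|Z^n)-r(X_i|Z^n,J)\big).
\]

\noindent{\bf Symmetrization.} When analyzing a system, we relabel its
coordinates by an independent, uniformly random permutation. The permutation is
included in every conditioning and suppressed in the notation. All joint
distributions below are then invariant under permuting the indices, and a
quantity such as $r(X_i|Z^n)$ equals the average over the original coordinates.
Write $Z_K=(Z_j)_{j\in K}$. For disjoint sets $K,T$ not containing $i$, define
the random distribution
\[
p_i^{K,T}=\Pr\big(X_i=\cdot\,\big|\,Z_{(K\cup\{i\})^c},X_T\big).
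\]
Thus the outputs in $K$ are hidden and the inputs in $T$ are revealed. Because
the channel is memoryless,
\begin{equation}
r(X_i|Z_{K^c},X_T)=EB(p_i^{K,T}).
\label{eq:extrinsic}
\end{equation}
The following lemma is the heart of the paper. Its proof is deferred to
Section~\ref{sec:key}.

\begin{Lemma}
\label{lem:key}
Fix $M$, and let an $M$-system be given for each $n$ in an infinite set. Then
there are a subsequence of block lengths, integers $k_n\to\infty$, and a pair
$(P,\bar P)$ of random distributions on $\cX$ such that, along the subsequence:
\begin{itemize}
\item[(i)] $E(P|\bar P)=\bar P$, and almost surely $P$ is flat relative to
$\bar P$;
\item[(ii)] for $|K|=k_n$, $p_i^{K,\emptyset}$ converges in distribution to
$\bar P$;
\item[(iii)] $EB(P)\le\liminf r(X_i|Z^n,J)$.
\end{itemize}
\end{Lemma}

\begin{Proposition}
\label{prop:side}
For every $M$, $\limsup_{n\to\infty}\Gamma_n(M)\le G$.
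\end{Proposition}

\pf Apply Lemma~\ref{lem:key} to a sequence of systems attaining the upper
limit. By~(\ref{eq:extrinsic}) and (ii),
$r(X_i|Z^n)\le EB(p_i^{K,\emptyset})\to EB(\bar P)$. With (iii), this bounds
the upper limit by $E(B(\bar P)-B(P))$.

Now condition on $\bar P=\bar p$. The mean of a bounded random vector in
Euclidean space lies in the convex hull of any set that almost surely contains
the vector. By (i), the point $(\bar p,E(B(P)|\bar P=\bar p))$ is therefore a
finite convex combination of points $(p,B(p))$ with $p$ flat relative to
$\bar p$. So $B(\bar P)-E(B(P)|\bar P)\le G$ almost surely,
by~(\ref{eq:Gflat}).\eop

\noindent{\bf Proof of Theorem~\ref{thm:main}(b):}
Fix $\hX_1,\ldots,\hX_M$. By the minimax theorem for finite games, it suffices
to find, for each distribution of $X^n$, a denoiser $\hX_0$ with
$E(L_0-\min_{j\ge1}L_j)^+\le\Gamma_n(M+1)$. Let $\hX_0$ be the Bayes denoiser,
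and let $J\in\{0,\ldots,M\}$ minimize $L_j$ at $(X^n,Z^n)$. Since $\hX_J(Z^n)$
is a function of $(Z^n,J)$,
\begin{equation}
E\big(L_0-\min_{j\ge1}L_j\big)^+=EL_0-EL_J\le\Gamma_n(M+1).
\label{eq:minimax}
\end{equation}
Proposition~\ref{prop:side} completes the proof.\eop

Let $D_n(M)$ be defined like $R_n^+(M)$, but with $\hX_*$ required to be
deterministic.

\begin{Lemma}
\label{lem:det}
If $G=0$, then $D_n(M)\to0$ for every $M$.
\end{Lemma}

\pf We will fix the randomization separately for each $z^n$, and let the
channel noise do the averaging. Inputs that generate little noise need some
preparation.

Call $x$ {\em noiseless} if $|N(x)|=1$, and {\em noisy} otherwise. Let $\cZ_0$
be the set of outputs of noiseless inputs, and let
$\cX_0=\{x:N(x)\subseteq\cZ_0\}$. Call a reconstruction $a$ {\em safe} for
$z\in\cZ_0$ if it minimizes $\Lambda(x,\cdot)$ for every $x$ with $N(x)=\{z\}$.

We claim that for $p\ge0$ supported on $\cX_0$ and $z\in\cZ_0$, the minimum
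$\phi(p(\cdot)\Pi(\cdot,z))$ is attained by a safe reconstruction. By scaling
and continuity, assume that $p$ is a distribution with support $\cX_0$, so that
$q=p\Pi$ has support $\cZ_0$. For each map $\xi:\cZ_0\to\cX$ with
$N(\xi(z))=\{z\}$, the distribution that puts mass $q(z)$ on $\xi(z)$ also has
output $q$. These distributions and $p$, with equal weights, form a cover. Its
gain is zero, so they share an optimal reconstruction at $z$. This proves the
claim.

Let $t=\lceil\sqrt n\rceil$. Call $z^n$ {\em quiet} if fewer than $t$ of its
entries lie outside $\cZ_0$. Call a denoiser {\em tame} if its $i$-th output is
safe for $z_i$ whenever $z^n$ is quiet and $z_i\in\cZ_0$. Given a distribution
of $X^n$, modify the Bayes denoiser at each such pair $(z^n,i)$ by using the
reconstruction that the claim provides for
\[
p(x)=\Pr(X_i=x,\ Z_j=z_j\mbox{ for all }j\ne i)\,1(x\in\cX_0).
\]
The result is tame, and its risk exceeds the Bayes risk by at most
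\[
\frac1n\sum_i\Pr(X_i\notin\cX_0,\ Z^n\mbox{ is quiet})
\le\eta_n:=\frac{2t}{\pi_0n}+e^{-t/4}.
\]
To see this inequality, note that each input symbol outside $\cX_0$ produces an
output outside $\cZ_0$ with probability at least $\pi_0$. If there are at least
$2t/\pi_0$ such symbols, Chernoff's bound shows that $Z^n$ is quiet with
probability at most $e^{-t/4}$.

Use this denoiser as $\hX_0$ in~(\ref{eq:minimax}), which adds $\eta_n$ to the
bound. The minimax theorem yields a mixture of tame denoisers with
$E(L_*-\min_jL_j)^+\le\Gamma_n(M+1)+\eta_n$ for all $x^n$. Independently for
each $z^n$, draw an output vector from the distribution that this mixture has
at $z^n$. This defines a tame deterministic denoiser. There are two cases.

If $x^n$ has fewer than $t$ noisy symbols, then every possible output is quiet,
and a tame denoiser has the least possible loss at every noiseless position. So
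$L_*-\min_jL_j\le t/n$.

Otherwise, every $z^n$ has probability at most $\theta^t$, where $\theta<1$ is
the largest entry in a noisy row of $\Pi$. As a function of the draws,
$E(L_*-\min_jL_j)^+$ is a sum of independent terms, one for each $z^n$, whose
squared ranges sum to at most $\theta^t$. By Hoeffding's inequality, it exceeds
its mean by more than $1/n$ with probability at most
$\exp(-2n^{-2}\theta^{-t})$. For large $n$ this is less than $|\cX|^{-n}$, so
some draw works for all such $x^n$.

Hence $D_n(M)\le\Gamma_n(M+1)+\eta_n+t/n$ for large $n$, and this tends to zero
by Proposition~\ref{prop:side}.\eop

\noindent{\bf Proof of Theorem~\ref{thm:main}(c):}
Split the coordinates into $\lfloor n/s\rfloor$ consecutive blocks of length
$s$, and reconstruct the remaining symbols arbitrarily. For each block $\cI$,
use $M|\cZ|^s$ calls to tabulate the $s$-block denoisers
\begin{equation}
f_j(v)=\hX_j(v,z_{\cI^c})[\cI],\qquad v\in\cZ^s,\quad j=1,\ldots,M.
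\label{eq:restrict}
\end{equation}
That is, replace $z_\cI$ by $v$, run $\hX_j$, and read its output on $\cI$. By
exhaustive search, find the first $f:\cZ^s\to\hcX^s$ that minimizes
$\max_{x^s}E(L_f-\min_jL_{f_j})^+$. The output on the block is $f(z_\cI)$.

Let $L_*^\cI$ and $L_j^\cI$ be the normalized losses on the block. The maps
$f,f_1,\ldots,f_M$ depend only on $Z_{\cI^c}$, which is independent of $Z_\cI$
for fixed $x^n$. Hence $E(L_*^\cI-\min_jL_j^\cI)^+\le D_s(M)$. Choosing the
best index in each block can only lower the benchmark, so
\[
E\big(L_*-\min_jL_j\big)^+\le
\frac sn+\frac sn\sum_\cI E\big(L_*^\cI-\min_jL_j^\cI\big)^+
\le\frac sn+D_s(M).
\]
The work per block depends on $s$ but not on $n$. By Lemma~\ref{lem:det}, a
constant $s$ achieves any fixed accuracy for large $n$. Letting $s$ tend to
infinity slowly enough gives vanishing regret at cost $n^{1+o(1)}$.\eop

\begin{Remark}
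Suppose $G=0$, and let $M$ also grow slowly. Then one deterministic sequence of
denoisers asymptotically matches every member of any given countable family of
sequences, on all inputs. The family may consist of all computable denoisers.
\end{Remark}

\section{Proof of Lemma~\ref{lem:key}}
\label{sec:key}
We use the pinning idea of Montanari~\cite{Mon08} and of Raghavendra and
Tan~\cite{RagTan12}: revealing a few inputs makes other bounded information
redundant. We then correlate the surprise in the revealed inputs with the
channel noise. This step is related to differentiating an entropy with respect
to the channel, as in~\cite{Mea+09}. The difficulty is that the useful
direction of differentiation depends on the posterior, and hence on the noise
itself. We resolve it by computing the direction at a second, much larger scale
of hiding and revealing, chosen so that the posteriors at the two scales nearly
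agree.

\medskip\noindent{\em Choice of scales.}
For $|K|=k$ and $|T|=t$, define
\[
c_n(k,t)=E\|p_i^{K,T}\|_2^2,\qquad
h_n(k,t)=I(X_i;J,Z_K\,|\,Z_{K^c},X_T).
\]
Pass to a subsequence along which these bounded quantities converge for all
$k,t$, to limits $c(k,t)$ and $h(k,t)$. If $K\subseteq K'$ and $T\supseteq T'$,
then $p_i^{K',T'}$ is a conditional expectation of $p_i^{K,T}$, and so
\begin{equation}
E\|p_i^{K,T}-p_i^{K',T'}\|_2^2=c_n(|K|,|T|)-c_n(|K'|,|T'|).
\label{eq:pyth}
\end{equation}
Thus $c$ is nonincreasing in $k$ and nondecreasing in $t$. The limit
$c(k,\infty)=\lim_tc(k,t)$ exists and is nonincreasing in $k$. The chain rule
and symmetry give $\sum_th_n(k,t)\le\log M+k\log|\cZ|$. Hence $h(k,t)\to0$ as
$t\to\infty$, for each $k$.

For each integer $m\ge1$, make the following choices in order.
\begin{enumerate}
\item Choose $k\ge m$ such that $c(k,0)$ and $c(k,\infty)$ exceed their limits
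as $k\to\infty$ by less than $1/m$.
\item Choose $t\ge1$ with $c(k,\infty)-c(k,t)<1/m$ and $h(k,t)<1/m$.
\item Put $k'=k+mt^2$, and choose $t'\ge t$ with $c(k',\infty)-c(k',t')<1/m$.
\end{enumerate}
These choices give
\begin{equation}
\begin{aligned}
c(k,0)-c(k',0)&<1/m,&\qquad c(k,t')-c(k,t)&<1/m,\\
c(k,t')-c(k',t')&<2/m,&\qquad h(k,t)&<1/m.
\end{aligned}
\label{eq:scales}
\end{equation}
Finally, choose a block length $n>k'+t'$, increasing with $m$, at
which~(\ref{eq:scales}) holds for $c_n$ and $h_n$. Set $k_n=k$. All limits
below are as $m\to\infty$.

Take disjoint sets $K,\cI,T'$ of sizes $k$, $mt^2+1$, $t'$, and a subset
$T\subseteq T'$ of size $t$. For $i\in\cI$, let $K_i=K\cup\cI\setminus\{i\}$,
which has size $k'$. Put
\[
P_i=p_i^{K,T},\qquad\bar P_i=p_i^{K,\emptyset},\qquad
P'_i=p_i^{K_i,T'},\qquad\bar P'_i=p_i^{K_i,\emptyset}.
\]
Compare both $P_i$ and $P_i'$ with $p_i^{K,T'}$. From~(\ref{eq:pyth})
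and~(\ref{eq:scales}) we get
\begin{equation}
E\|P_i-P'_i\|_2^2\le6/m,\qquad E\|\bar P_i-\bar P'_i\|_2^2\le1/m.
\label{eq:close}
\end{equation}

\noindent{\em The limiting pair.}
The distribution of $(P_i,\bar P_i,X_i,Z_i)$ is the same for all $i\in\cI$. By
compactness, along a further subsequence it converges to that of some
$(P,\bar P,X,Z)$. This gives (ii). The identities
\begin{equation}
E(P|\bar P)=\bar P,\qquad\Pr(X=x,Z=z\,|\,P,\bar P)=P(x)\Pi(x,z)
\label{eq:limit}
\end{equation}
hold before the limit, and they pass to the limit on testing against continuous
functions. The first implies that $\supp P\subseteq\supp\bar P$ almost surely.
By the Lipschitz property of $\phi$, Pinsker's inequality
and~(\ref{eq:extrinsic}),
\begin{align*}
r(X_i|Z^n,J)&\ge r(X_i|Z^n,J,X_T)\\
&\ge r(X_i|Z_{K^c},X_T)-\sqrt{2h_n(k,t)}\ \ge\ EB(P_i)-\sqrt{2/m}.
\end{align*}
This gives (iii). It remains to prove flatness.

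\medskip\noindent{\em Correlating with the noise.}
If a random variable $Y$ takes at most $d$ values, then for any $V$ and
$y\ge0$, the conditional probability $P_{Y|V}(Y|V)$ is below $e^{-y}/d$ with
probability at most $e^{-y}$. Consequently,
\begin{equation}
\big(E\log^2P_{Y|V}(Y|V)\big)^{1/2}\le\log d+\sqrt2 .
\label{eq:surprise}
\end{equation}
Let $F$ be minus the logarithm of the conditional probability of the realized
$X_T$ given $Z_{K^c}$. Define $F_i$ in the same way, but given
$Z_{(K\cup\{i\})^c}$. Bayes' rule gives
\begin{equation}
F=F_i-\ell(P_i,\bar P_i,Z_i),\qquad\mbox{where }\
\ell(p,\bar p,z)=\log\frac{(p\Pi)(z)}{(\bar p\Pi)(z)}.
\label{eq:bayes}
\end{equation}
By~(\ref{eq:surprise}), $(EF^2)^{1/2}\le t\log|\cX|+\sqrt2$. Both
$(P_i\Pi)(Z_i)$ and $(\bar P_i\Pi)(Z_i)$ are conditional probabilities of the
realized $Z_i$. So~(\ref{eq:surprise}) also shows that
$\ell_i=\ell(P_i,\bar P_i,Z_i)$ is bounded in $L^2$, uniformly in $m$.

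Fix an input $x$, outputs $z,z'\in N(x)$, and a continuous function $\psi$ of
two distributions. Define the bounded function
\[
g(p,\bar p,x_0,z_0)=\psi(p,\bar p)\,1(x_0=x)
\left(\frac{1(z_0=z)}{\Pi(x,z)}-\frac{1(z_0=z')}{\Pi(x,z')}\right),
\]
and let $\Delta_i=g(P'_i,\bar P'_i,X_i,Z_i)$ for $i\in\cI$.

None of the $P'_j,\bar P'_j$ with $j\in\cI$ depends on $Z_\cI$. Hence, given
$X^n$ and all outputs other than $Z_i$, the variable $\Delta_i$ has mean zero,
while $F_i$ and the $\Delta_j$ with $j\ne i$ are determined. It follows that the
$\Delta_i$ are orthogonal and that $E(F_i\Delta_i)=0$. By~(\ref{eq:bayes}),
$E(\ell_i\Delta_i)=-E(F\Delta_i)$, and by symmetry this does not depend on
$i\in\cI$. The Cauchy--Schwarz inequality now gives
\[
|E(\ell_i\Delta_i)|=\frac1{|\cI|}\Big|E\Big(F\sum_{j\in\cI}\Delta_j\Big)\Big|
\le\frac{(t\log|\cX|+\sqrt2)\max|g|}{\sqrt{mt^2+1}}\to0 .
\]
By~(\ref{eq:close}) and the uniform continuity of $\psi$, the difference
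$\Delta_i-g(P_i,\bar P_i,X_i,Z_i)$ tends to zero in $L^2$. Therefore
\[
E\big(\ell(P_i,\bar P_i,Z_i)\,g(P_i,\bar P_i,X_i,Z_i)\big)\to0 .
\]

The variables in this expectation are bounded in $L^2$, and so are uniformly
integrable. By~(\ref{eq:limit}), both $(P\Pi)(Z)$ and $(\bar P\Pi)(Z)$ are
almost surely positive, so $\ell$ is continuous at $(P,\bar P,Z)$ almost
surely. We may therefore pass to the limit. Using~(\ref{eq:limit}) once more,
\[
E\Big(\psi(P,\bar P)\,P(x)\big(\ell(P,\bar P,z)-\ell(P,\bar P,z')\big)\Big)=0,
\]
where the integrand is read as zero when $P(x)=0$. Since $\psi$ is an arbitrary
continuous function, $\ell(P,\bar P,z)=\ell(P,\bar P,z')$ almost surely on the
event $P(x)>0$. There are finitely many triples $x,z,z'$, so $P$ is almost
surely flat relative to $\bar P$.\eop

\section{Proof of Theorem~\ref{thm:super}}
\label{sec:super}
In this section $\Pi$ has full rank and the loss is Hamming. A set
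$\cC\subseteq\cX^n$ is a {\em zero-error code} if no output sequence is
reachable from two of its words. Let $\gamma_n(M)$ be the smallest number such
that, for any $M$ zero-error codes of length $n$, some randomized denoiser has
expected loss at most $\gamma_n(M)$ on every word of their union. The next
proof combines Lemma~\ref{lem:key} with the tensor product argument of
Lov\'asz~\cite{Lov79}.

\begin{Proposition}
\label{prop:zero}
For every $M$, $\gamma_n(M)\to0$.
\end{Proposition}

\pf Suppose not. By the minimax theorem, there is a $\gamma>0$ such that, for
infinitely many $n$, some random $X^n$ in a union of $M$ zero-error codes has
Bayes risk at least $\gamma$. Let $J$ be the first index of a code containing
$X^n$. Then $(J,Z^n)$ determines $X^n$. Symmetrize and apply
Lemma~\ref{lem:key}.

By (iii), $B(P)=0$ almost surely, which means that the sets $N(x)$,
$x\in\supp P$, are disjoint. Flatness then says that, for each $x\in\supp P$,
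\begin{equation}
\Pi(x,z)/(\bar P\Pi)(z)\ \mbox{ is constant over }z\in N(x).
\label{eq:rowflat}
\end{equation}
The set of inputs violating~(\ref{eq:rowflat}) is determined by $\bar P$, and
$E(P|\bar P)=\bar P$. So almost surely~(\ref{eq:rowflat}) holds for all
$x\in\supp\bar P$. On these rows, the matrix with entries $\sqrt{\Pi(x,z)}$ is
thus obtained from $\Pi$ by scaling rows and columns by positive numbers.

Call $S\subseteq\cX$ {\em good} if the vectors $\sqrt{\Pi(x,\cdot)}$, $x\in S$,
are linearly independent. We have shown that $\supp\bar P$ is almost surely
good. The function $d(p)=\min_{S\ \rm good}p(S^c)$ is continuous, so (ii) gives
$Ed(p_i^{K,\emptyset})\to0$ for $|K|=k_n$.

Fix $s$ and a set $\cI$ of $s$ coordinates. For large $n$ and each $i\in\cI$,
take a set $K$ of size $k_n$ that contains $\cI\setminus\{i\}$ but not $i$, and
let $S_i$ attain $d(p_i^{K,\emptyset})$. The good sets $S_i$ are determined by
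$Z_{\cI^c}$, and the event ${\cal E}=\{X_i\in S_i\mbox{ for all }i\in\cI\}$ has
probability tending to one.

Condition on $Z_{\cI^c}$, and define measures on $\prod_{i\in\cI}S_i$ by
$\mu_j(x)=\Pr(J=j,X_\cI=x\,|\,Z_{\cI^c})$. Their masses sum to at most one. The
support of each $\mu_j$ is a zero-error code, since two confusable words in it
would extend to two confusable words of the $j$-th original code. Write
$\Pi^s$ for the channel on the block, and let $Q=\sum_j\mu_j\Pi^s$. On
observing $Z_\cI=v$ with $Q(v)>0$, estimate $X_\cI$ by $y$ with probability
$\sum_l\mu_l(y)\Pi^s(y,v)/Q(v)$.

Let $d_H$ be the Hamming distance, and let
$H(a,b)=\sum_z\sqrt{\Pi(a,z)\Pi(b,z)}$ for $a,b\in\cX$. The conditional
expectation of the number of errors times the indicator of $\cal E$ is
\begin{align}
&\sum_{j,l}\sum_{x,y}d_H(x,y)\sum_{v:Q(v)>0}
\frac{\mu_j(x)\Pi^s(x,v)\,\mu_l(y)\Pi^s(y,v)}{Q(v)}\nonumber\\
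&\qquad\le\sum_{j,l}\sum_{x,y}d_H(x,y)\sqrt{\mu_j(x)\mu_l(y)}
\prod_{i\in\cI}H(x_i,y_i).
\label{eq:bhatt}
\end{align}
Here we used that $Q(v)$ is at least each of $\mu_j(x)\Pi^s(x,v)$ and
$\mu_l(y)\Pi^s(y,v)$, and hence at least their geometric mean.

The matrix $H$ has unit diagonal and is positive definite on every good set. So
there is a $\rho>1$, depending only on $\Pi$, such that $H$ stays positive
definite on every good set when its off-diagonal entries are multiplied by
$\rho$. By taking tensor products, the kernel
$\rho^{d_H(x,y)}\prod_iH(x_i,y_i)$ defines an inner product on functions on
$\prod_iS_i$. Denote its norm by $\|\cdot\|_\rho$. The kernel vanishes on
distinct words of a zero-error code, so $\|\sqrt{\mu_j}\|_\rho^2=|\mu_j|$.
Since $d_H\le\rho^{d_H}/\ln\rho$, the right side of~(\ref{eq:bhatt}) is at most
\[
\frac1{\ln\rho}\Big\|\sum_j\sqrt{\mu_j}\Big\|_\rho^2
\le\frac M{\ln\rho}\sum_j|\mu_j|\le\frac M{\ln\rho}.
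\]
Therefore $\gamma\le r(X_i|Z^n)\le\Pr({\cal E}^c)+M/(s\ln\rho)$. Letting
$n\to\infty$ and then $s\to\infty$ gives a contradiction.\eop

\noindent{\bf Proof of Theorem~\ref{thm:super}:}
Given a randomized denoiser, replace each output symbol by its most likely
value. This at most doubles the expected Hamming loss on every input, because
whenever the most likely value is wrong, the randomized denoiser errs with
probability at least $1/2$. Choose $s$ with $2\gamma_s(M)\le\epsilon$.

On each block $\cI$ of length $s$, tabulate the maps $f_j$
of~(\ref{eq:restrict}), and let
\[
\cC_j=\{y\in\cX^s:\ f_j(v)=y\mbox{ for every }v\mbox{ reachable from }y\}.
\]
Each $\cC_j$ is a zero-error code determined by $Z_{\cI^c}$. Apply to $Z_\cI$
the first deterministic $s$-block denoiser whose expected loss is at most
$\epsilon$ on every word of $\bigcup_j\cC_j$.

Fix $x^n$ and $j$. If $x_\cI\notin\cC_j$, then, given $Z_{\cI^c}$, the denoiser
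$\hX_j$ errs somewhere in $\cI$ with probability at least $\pi_0^s$. Hence
\[
\sum_\cI\Pr(x_\cI\notin\cC_j)\le\pi_0^{-s}\,nEL_j .
\]
Adding the contributions of these blocks, the other blocks and the leftover
symbols gives
\[
EL_*\le\epsilon+s\pi_0^{-s}EL_j+s/n .
\]
This holds for every $j$, so we may take $C=s\pi_0^{-s}$.\eop

\end{document}
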